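\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{section}{part}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\X}{\mathcal X}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathbf A}
\newcommand{\F}{\mathbf F}
\newcommand{\s}{\mathbf s}
\newcommand{\la}{\lambda}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\spin}{\operatorname{sp}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}
\title[Broken ribbon tableaux]{Broken Ribbon Tableaux and the Heisenberg
Algebra at Higher Level}
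\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lam derived Pieri, Murnaghan--Nakayama and Cauchy formulae for ribbon
functions from the action of a Heisenberg algebra on the level one Fock
space. We extend this theory to Uglov's Fock spaces of every level and every
multicharge. Our main theorem gives the matrices of the Heisenberg generators
in the standard basis as sums over explicitly weighted tilings of
multipartitions. For the resulting tableau generating functions we prove:
\begin{itemize}
\item Pieri and dual Pieri rules,
\item a Murnaghan--Nakayama rule, whose coefficients at level one we evaluate
as single products,
\item Cauchy and dual Cauchy identities, and a conjugation symmetry,
\item and a Littlewood identity for the sum over all shapes.
\end{itemize}
\end{abstract}
\maketitle
\tableofcontents

\part*{Introduction}

Fix an integer $n\ge2$. The ribbon functions $\G_\la(X;q)$ of Lascoux, Leclerc
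and Thibon \cite{LLT} count semistandard $n$-ribbon tableaux by weight and
spin. Lam \cite{Lam1} proved that they obey analogues of the Pieri,
Murnaghan--Nakayama and Cauchy formulae. These all express the fact that
$\ket\la\mapsto\G_\la$ is a map of modules for a Heisenberg algebra $\HH$. They
are explicit because the action of $\HH$ on the level one Fock space
\cite{KMS} is known in terms of ribbons.

There is a Fock space $\F_\s$ for every level $l\ge1$ and every multicharge
$\s\in\Z^l$, with a basis indexed by $l$-tuples of partitions and an action of
$\HH$ \cite{TU,U}. This action is defined by shifting a factor of a
semi-infinite wedge and then straightening the result. Our main result,
Theorem~\ref{thm:main}, carries out the straightening for all $n$, $l$ and $\s$.

Throughout we put
\[ t=-q^{-1}. \]
The role of a ribbon is taken by a \emph{broken ribbon}: $n$ boxes of
consecutive contents, which may be spread over several of the $l$ partitions.
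A broken ribbon in $\pi$ pieces has weight $q^{\spin}t^m(q+t)^{\pi-1}$, where
$\spin$ is its spin and $m$ counts certain beads of an abacus. From broken
ribbons we build horizontal, vertical and border strips, with generating
polynomials $\K$, $\LL$ and $\X$. Chains of horizontal strips are tableaux, and
their generating functions are symmetric functions $\G_{\la/\mu}(X;q)$.

Write $\G_\la=\G_{\la/\emptyset}$, let $a$ and $b$ run over $0\le a<n$ and
$0\le b<l$, and put $\gamma_k=\sum_{a,b}q^{2ak}t^{2bk}$. We obtain:
\begin{itemize}
\item A Murnaghan--Nakayama rule (Theorem~\ref{thm:mn}):
\[ \gamma_k\,p_k\,\G_\mu=\sum_{|\la/\mu|=nk}\X_{\la/\mu}\,\G_\la. \]
For $l=1$ the alternating sum of \cite{Lam1} collapses to one product
(Theorem~\ref{thm:product}).
\item A Pieri rule (Theorem~\ref{thm:pieri}):
\[ h_k[\gamma_1X]\,\G_\mu=\sum_{|\la/\mu|=nk}\K_{\la/\mu}\,\G_\la. \]
\item An algebra involution taking $\G_{\la/\mu}$ to $\G_{\la'/\mu'}$
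(Theorem~\ref{thm:inv}).
\item A Cauchy identity (Theorem~\ref{thm:cauchy}):
\[ \sum_\la\G_\la(X;q)\G_\la(Y;q)
=\prod_{a,b}\prod_{i,j}\frac1{1-q^{2a}t^{2b}x_iy_j}. \]
\item A Littlewood identity (Theorem~\ref{thm:lit}):
\[ \sum_\la\G_\la(X;q)=\prod_{a,b}\Bigl(\prod_i\frac1{1-q^at^bx_i}
\prod_{i<j}\frac1{1-q^{2a}t^{2b}x_ix_j}\Bigr). \]
\end{itemize}
At $l=1$ the first four items are the main theorems of \cite{Lam1}. The last
answers, at every level, the question in \cite{Lam1} of extending a product
formula for dominoes to other values of $n$.

Higher level ribbon functions were proposed by Lam in \cite{Lam2}. They are
defined there as matrix coefficients, and shown to satisfy Pieri and Cauchy
identities whose coefficients are again unevaluated matrix coefficients. Our
passage from Theorem~\ref{thm:main} to such identities is his argument; what
we add is the tableaux and their weights. When the entries of $\s$ are far
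apart, the action of $\HH$ reduces to level one \cite{U}, and this range is
studied further by Iijima \cite{Iij}. For general $\s$, Yvonne \cite{Yv} gave
an algorithm for the action on vacuum vectors, and Gerber \cite{Ger} described
the crystal limit. Schiffmann \cite{Sch} made the Hall algebra of the cyclic
quiver act on $\F_\s$, and Hubery \cite{Hub} described its centre; we do not
use this approach. We know of no earlier tableau rule for general $\s$.

At level one, van Leeuwen \cite{vL} proved the Cauchy identities bijectively,
and there are lattice model treatments \cite{BBBG,ABW}. The case $l=1$ of the
Littlewood identity follows quickly from a comparison of added and removed
strips of the kind found in \cite{vL}, so our claim of novelty there concerns
$l\ge2$.

The proof of the main theorem rests on one observation. The generating series
of the elementary symmetric functions in $\HH$ is an \emph{automorphism} of
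the wedge algebra, and it can be evaluated using only the relations between
nearby generators. The result is an ordered product of $t$-exponentials of
operators which add a broken ribbon. At level one these are the ribbon Schur
operators of \cite{Lam3}.

\textbf{Organisation.} Two preliminary sections fix the notation for tableaux
and symmetric functions. Part~\ref{part:fock} recalls the facts we need from
\cite{U} and proves the main theorem, assuming one straightening lemma.
Part~\ref{part:sym} develops the symmetric function identities.
Part~\ref{part:comb} contains the proof of the lemma and the product formula
at level one.

\section*{Multipartitions and Tableaux}

Fix $\s=(s_1,\dots,s_l)\in\Z^l$. A multipartition is a tuple
$\la=(\la^1,\dots,\la^l)$ of partitions, called its components. The box in row
$i$ and column $j$ of $\la^b$ has \emph{content} $s_b+j-i$. Let
\[ \beta^b(\la)=\{\la^b_i+s_b-i+1: i\ge1\}. \]
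If $d\in\beta^b(\la)$ we say that $\la$ has a \emph{bead} at $(d,b)$, and we
call $d$ its \emph{site}. Write $[P]$ for $1$ or $0$ according as $P$ is true
or false. If $\la^b/\mu^b$ has $c^b_d$ boxes of content $d$, then
\begin{equation}\label{eq:beads}
[d\in\beta^b(\la)]-[d\in\beta^b(\mu)]=c^b_{d-1}-c^b_d .
\end{equation}
Conversely, finitely supported $c^b_d\ge0$ for which \eqref{eq:beads} produces
sets $\beta^b(\la)$ determine a multipartition $\la\supset\mu$. For
$C\subset\{1,\dots,l\}$ let $C^{>b}=\{c\in C:c>b\}$.

\begin{definition}\label{def:block}
Suppose that no component of $\la/\mu$ has two boxes of the same content. Let
$C_d$ be the set of components with a box of content $d$. We call $\la/\mu$ a
\emph{block} of \emph{size} $r$ at \emph{position} $j$ if $|C_d|=r$ for
$j\le d<j+n$, all other $C_d$ are empty, and the integers
\[ g(d,b)=r[d=j]+|C_{d-1}^{>b}|-|C_d^{>b}|
\qquad(j\le d\le j+n,\ 1\le b\le l) \]
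are non-negative. Its weight $\wt(\la/\mu)$ is the product over these pairs
$(d,b)$ of the following factors.
\[
\begin{array}{c|c|c|c}
b\in C_{d-1}& b\in C_d&\text{condition}&\text{factor}\\ \hline
\text{yes}&\text{yes}&d\in\beta^b(\mu)&q\\
\text{yes}&\text{yes}&d\notin\beta^b(\mu)&t^{g(d,b)}\\
\text{no}&\text{no}&d\in\beta^b(\mu)&t^{g(d,b)}\\
\text{yes}&\text{no}&d<j+n&q+t^{2g(d,b)+1}
\end{array}
\]
In all other cases the factor is $1$.
\end{definition}

A \emph{broken ribbon} is a block of size $1$. Here $C_d=\{b_d\}$ with
$b_j\ge b_{j+1}\ge\dots\ge b_{j+n-1}$, so the boxes in any one component form
a connected piece with no $2\times2$ square. Put $b_{j-1}=l+1$ and
$b_{j+n}=0$. Then
\begin{equation}\label{eq:ribbon}
\wt(\la/\mu)=q^{\spin}\,t^m\,(q+t)^{\pi-1},
\end{equation}
where $\pi$ is the number of pieces, $\spin$ counts the beads $(d,b)$ of $\mu$
with $b_d=b=b_{d-1}$, and $m$ counts those with $b_d<b<b_{d-1}$. The number
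$\spin$ is also the sum of the heights of the pieces.

\begin{definition}\label{def:strips}
Consider a chain $\mu=\nu_0\subset\dots\subset\nu_c=\la$ in which
$\nu_i/\nu_{i-1}$ is a block of size $r_i\ge1$, position $j_i$ and weight $w_i$.
\begin{enumerate}
\item It is a \emph{horizontal strip} if $j_1<\dots<j_c$, and then has weight
$\prod_i t^{r_i(r_i-1)}w_i$.
\item It is a \emph{vertical strip} if $j_1>\dots>j_c$, and then has weight
$\prod_i w_i$.
\item It is a \emph{border strip} if $j_1>\dots>j_e<\dots<j_c$ for some
$1\le e\le c$, and then has weight
\[ \prod_{i<e}(-1)^{r_i}\cdot\prod_{i=1}^{r_e-1}(t^{2i}-1)\cdot
\prod_{i>e}t^{r_i(r_i-1)}\cdot\prod_i w_i. \]
\end{enumerate}
Let $\K_{\la/\mu}$, $\LL_{\la/\mu}$ and $\X_{\la/\mu}$ be the sums of the
weights of the strips of shape $\la/\mu$ of these three kinds. The
\emph{size} of a strip is $\sum r_i=|\la/\mu|/n$. The empty chain is a
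horizontal and a vertical strip of weight $1$.
\end{definition}

A \emph{tableau} $T$ of shape $\la/\mu$ is a sequence of horizontal strips,
possibly empty, leading from $\mu$ to $\la$. Its weight $\wt(T)$ is the product
of their weights, and in the monomial $x^T$ the exponent of $x_i$ is the size
of the $i$th strip. For $l=1$ a block is an ordinary ribbon, and we recover the
semistandard ribbon tableaux of \cite{LLT}, weighted by $q^{\spin}$.

\section*{Symmetric Functions}

We follow \cite{Mac}, and write $\Lambda(q)$ for the ring of symmetric
functions over $\C(q)$. The plethysm $f\mapsto f[\gamma_1X]$ is the
$\C(q)$-algebra map with $p_k\mapsto\gamma_kp_k$. The $\C(q)$-linear involution
$s_\nu\mapsto s_{\nu'}$ is denoted $\omega$. A bar denotes the substitution
$q\mapsto q^{-1}$, under which $t\mapsto t^{-1}$. We put
$\{r\}=1+t^2+\dots+t^{2r-2}$ and $\{r\}!=\{1\}\cdots\{r\}$. Note that
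$q+t=t-t^{-1}$.

\part{The Fock Space $\F_\s$ and the Heisenberg Algebra}\label{part:fock}

\section{The wedge algebra and the Fock space}

The results of this section are due to Uglov \cite{U}, and to Kashiwara, Miwa
and Stern \cite{KMS} when $l=1$. Uglov's parameters $q$ and $p$ are our $t$
and $q$.

Let $\A$ be the direct sum of the wedge products of all finite lengths. It is
an associative algebra over $\C(q)$, and we omit the sign $\wedge$. For
$d=a+nz$ with $1\le a\le n$, write $\psi^b_d$ for Uglov's generator with index
$a+n(b-1)+nlz$. A monomial is \emph{ordered} if its indices strictly decrease.

\begin{prop}[{\cite[Proposition 3.16 and (25)]{U}}]\label{prop:wedge}
The ordered monomials form a basis of $\A$. For $k\ne0$ there is a derivation
$B_k$ of $\A$ with $B_k\psi^b_d=\psi^b_{d-nk}$. For $b<c$ and $0<e-d<n$,
\begin{gather}
(\psi^b_d)^2=0,\qquad \psi^b_d\psi^c_d=t\,\psi^c_d\psi^b_d,\tag{R1}\\
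\begin{gathered}
\psi^b_d\psi^b_e=q\,\psi^b_e\psi^b_d,\qquad
\psi^c_d\psi^b_e=\psi^b_e\psi^c_d,\\
\psi^b_d\psi^c_e=\psi^c_e\psi^b_d+(q+t)\,\psi^b_e\psi^c_d,
\end{gathered}\tag{R2}\\
\psi^c_d\psi^b_{d+n}=t\,\psi^b_{d+n}\psi^c_d.\tag{R3}
\end{gather}
The relations with one superscript hold for every $b$.
\end{prop}

These are the only instances of Uglov's straightening rules that we use. In
each, at most one term of his correction sums survives. When $d$ and $e$ have
the same $z$, the second relation of (R2) is his rule read backwards, and it
has been used to rewrite the correction term of the third. The rules also
appear in \cite{U0}, where each monomial is rescaled by $-1$ for every pair of
factors with increasing superscripts.

For $S\subset\{1,\dots,l\}$ let $\psi^S_d$ be the product of the $\psi^b_d$,
$b\in S$, with $b$ decreasing. The ordered monomials are exactly the finite
products
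\[ w=\cdots\psi^{S_{d+1}}_{d+1}\psi^{S_d}_d\psi^{S_{d-1}}_{d-1}\cdots. \]
Indeed, this order of factors differs from Uglov's only on pairs which commute
by (R2). We regard $w$ as a finite configuration of beads, and write $w_{>j}$
and $w_{<j}$ for its parts on sites above and below $j$. Blocks, strips and
their weights make sense for finite configurations by \eqref{eq:beads}.

Put $\inv(S,C)=\#\{(b,c)\in S\times C:b<c\}$. By (R1),
\begin{equation}\label{eq:merge}
\psi^S_d\psi^C_d=[S\cap C=\emptyset]\;t^{\inv(S,C)}\,\psi^{S\cup C}_d .
\end{equation}

The Fock space $\F_\s$ has as its standard basis the semi-infinite ordered
monomials $\ket\la=\ket{\la,\s}$, with factors $\psi^b_d$ for
$d\in\beta^b(\la)$. For $M\in n\Z$ let $\iota_M:\A\to\bigoplus_\s\F_\s$ be right
multiplication by the ordered product of all $\psi^b_d$ with $d\le M$. For
$M\ll0$ we have $\ket\la=\iota_M(w^M_\la)$, where $w^M_\la$ consists of the
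beads of $\la$ on sites above $M$.

\begin{prop}[{\cite[Lemma 3.18, Section 4.3, Proposition 4.5]{U}}]
\label{prop:hei}
The map $\iota_M$ kills every ordered monomial with a bead on a site $\le M$.
For $k\ne0$ there is an operator $B_k$ on $\F_\s$ such that
$B_k\ket\la=\iota_M(B_kw^M_\la)$ for all $M\ll0$. For $k>0$,
\[ [B_k,B_m]=[m=-k]\;k\gamma_k,\qquad [B_{-k},B_{-m}]=0\quad(m>0). \]
\end{prop}

These operators generate the Heisenberg algebra $\HH$. On both $\A$ and $\F_\s$
define
\[ V(x)=\sum_k V_kx^k=\exp\sum_{k\ge1}\frac{B_{-k}x^k}k,\qquad
\tilde V(x)=\sum_k\tilde V_kx^k=V(-x)^{-1}. \]
Define $U(x)$ and $\tilde U(x)$ in the same way from the $B_k$, $k\ge1$. A
superscript $T$ denotes the transpose in the basis of ordered monomials.

\section{The Action of the Heisenberg Algebra}

\begin{thm}\label{thm:main}
Let $n\ge2$, $l\ge1$, $\s\in\Z^l$ and $k\ge1$. In $\F_\s$,
\begin{gather*}
V_k\ket\mu=\sum_\la\K_{\la/\mu}\ket\la,\qquad
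\tilde V_k\ket\mu=\sum_\la\LL_{\la/\mu}\ket\la,\\
B_{-k}\ket\mu=\sum_\la\X_{\la/\mu}\ket\la,
\end{gather*}
where the sums are over $\la\supset\mu$ with $|\la/\mu|=nk$. The operators
$U_k$, $\tilde U_k$ and $B_k$ are the transposes of $V_k$, $\tilde V_k$ and
$B_{-k}$.
\end{thm}

For $l=1$ the formulae for $V_k$ and $\tilde V_k$ are those of \cite{LLT,LT}.
The proof needs two lemmas. For sites $d\ne e$ put
\[ Z_r(S;d,e)=\sum_{C\subset S,\ |C|=r}t^{\inv(C,S\setminus C)}\,
\psi^C_e\psi^{S\setminus C}_d . \]

\begin{lem}\label{lem:divided}
We have
\[ \sum_{C\subset S,\ |C|=r}t^{\inv(C,S\setminus C)}\,\psi^C_e\,
Z_1(S\setminus C;d,e)=\{r+1\}\,Z_{r+1}(S;d,e). \]
\end{lem}
\begin{proof}
A term on the left is given by a set $P=C\cup\{b\}$ and an element $b\in P$. By
\eqref{eq:merge} it equals
$t^{\inv(P,S\setminus P)+2\inv(C,\{b\})}\psi^P_e\psi^{S\setminus P}_d$. As $b$
runs over $P$, the number $\inv(C,\{b\})$ takes each value $0,\dots,r$ once.
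\end{proof}

The second lemma is proved in Section~\ref{sec:cross}.

\begin{lem}\label{lem:cross}
Let $0<e-d<n$. Then
\[ \psi^S_d\psi^C_e=\sum\Bigl(\prod_{b=1}^lR_b\Bigr)\psi^{C'}_e\psi^{S'}_d . \]
The sum is over the pairs $(S',C')$ such that $|C'|=|C|$ and, for all $b$,
\[ [b\in S']+[b\in C']=[b\in S]+[b\in C],\qquad
g(b):=|C^{>b}|-|C'^{>b}|\ge0. \]
The factors are
\[ R_b=\begin{cases}
q& b\in S\cap C,\\
t^{g(b)}& b\in (C\cap C')\setminus S\ \text{ or }\ b\in(S\cap S')\setminus C,\\
q+t^{2g(b)+1}& b\in C\setminus C',\\
1&\text{otherwise.}
\end{cases} \]
\end{lem}

Define a linear operator $u_j^{(r)}$ on $\A$ by its values on ordered monomials:
\[ u^{(r)}_j\bigl(w_{>j}\,\psi^S_j\,w_{<j}\bigr)=w_{>j}\,Z_r(S;j,j+n)\,w_{<j}. \]
Put $u_j=u_j^{(1)}$.

\begin{prop}\label{prop:block}
For $r\ge1$ we have $u_j^{(r)}w=\sum\wt(w'/w)\,w'$, summed over the blocks
$w'/w$ of size $r$ at position $j$. Moreover $u_j^{(r)}=u_j^r/\{r\}!$.
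\end{prop}
\begin{proof}
Take the term of $Z_r(S_j;j,j+n)$ indexed by $C=C_j$. Its coefficient is the
product of $t^{g(j,b)}$ over $b\in S_j\setminus C_j$. This is the contribution
of $d=j$ in Definition~\ref{def:block}.

Now move the factor on site $j+n$ to the left past the sites
$d=j+1,\dots,j+n-1$ in turn. At site $d$ apply Lemma~\ref{lem:cross} with
$e=j+n$, $S=S_d$ and $C=C_{d-1}$, and call the outgoing set $C'=C_d$. The
conditions of the lemma are \eqref{eq:beads} and $g(d,b)\ge0$, and its factors
are those of Definition~\ref{def:block}.

Finally multiply $\psi^{S_{j+n}}_{j+n}$ by $\psi^{C_{j+n-1}}_{j+n}$. By
\eqref{eq:merge} the two sets must be disjoint, and each $b\in S_{j+n}$
contributes $t^{g(j+n,b)}$. The monomial $w'$ is now ordered. It determines the
sets $C_d$ by \eqref{eq:beads}, so each block arises exactly once.

This computation also shows that $w_{>j}\psi^C_{j+n}$ is a combination of
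ordered monomials on sites above $j$. Hence $u_j$ acts on
$w_{>j}\psi^C_{j+n}\psi_j^{S\setminus C}w_{<j}$ by replacing
$\psi_j^{S\setminus C}$ with $Z_1(S\setminus C;j,j+n)$.
Lemma~\ref{lem:divided} gives $u_ju_j^{(r)}=\{r+1\}u_j^{(r+1)}$.
\end{proof}

We use the same block formula to define $u_j^{(r)}$ on $\F_\s$. It reads and
alters only the sites $j,\dots,j+n$, so $u_j^{(r)}=u_j^r/\{r\}!$ there too. Put
\[ E_j(x)=\sum_{r\ge0}x^ru_j^{(r)},\qquad
H_j(x)=\sum_{r\ge0}t^{r(r-1)}x^ru_j^{(r)}. \]
A block at position $j$ needs a bead on site $j$ and a vacancy on site $j+n$.
So on a given vector, and modulo a given power of $x$, only finitely many
factors act non-trivially in the products below.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Vertical strips.} On $\A[[x]]$ the operator $\tilde V(x)$ is the
exponential of the derivation $\sum_k(-1)^{k-1}x^kB_{-k}/k$. It is therefore an
algebra automorphism. Since $B_{-k}$ acts on generators as the $k$th power of
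the shift by $n$, it sends $\psi^b_d$ to $\psi^b_d+x\psi^b_{d+n}$. By (R3),
\[ \tilde V(x)\,\psi^S_j=\sum_rx^rZ_r(S;j,j+n). \]
Apply $\tilde V(x)$ to an ordered monomial $w$ one site at a time, starting
from the highest. Suppose that the image of $w_{>j}$ has been written as a
combination of ordered monomials on sites above $j$. Applying $\tilde V(x)$ to
the next factor $\psi^{S_j}_j$ is then the same as applying $E_j(x)$. By
Proposition~\ref{prop:block} the new image lies on sites above $j-1$, and the
induction continues. Thus, on $\A$,
\begin{equation}\label{eq:E}
\tilde V(x)=\cdots E_{j-1}(x)E_j(x)E_{j+1}(x)\cdots .
\end{equation}

As $\tilde V_k$ is a polynomial in the $B_{-i}$, Proposition~\ref{prop:hei}
gives $\tilde V_k\ket\mu=\iota_M(\tilde V_kw^M_\mu)$ for $M\ll0$. If all sites
$\le M_0$ of $\mu$ are full, a chain of at most $k$ blocks starting from $\mu$
uses only positions above $M_0-kn$. For $M\ll0$ the chains starting from $\mu$
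and from $w^M_\mu$ therefore correspond, with equal weights. So \eqref{eq:E}
holds on $\F_\s$, and this is the formula for $\tilde V_k$.

\emph{Horizontal strips.} Let $D=1+(1-t^2)xu_j$. Comparing coefficients gives
\[ H_j(x)=D\,H_j(t^2x),\qquad E_j(-t^2x)=D\,E_j(-x). \]
So $H_j(x)E_j(-x)$ is unchanged by $x\mapsto t^2x$, and must equal $1$.
Inverting \eqref{eq:E} we obtain the formula for $V_k$:
\begin{equation}\label{eq:H}
V(x)=\cdots H_{j+1}(x)H_j(x)H_{j-1}(x)\cdots .
\end{equation}

\emph{Border strips.} Taking logarithms in $H_j(x)=D\,H_j(t^2x)$, we find
\[ P_j(x):=x\frac{d}{dx}\log H_j(x)
=\sum_{r\ge1}(-1)^{r-1}\frac{(1-t^2)^r}{1-t^{2r}}x^ru_j^r
=\sum_{r\ge1}\prod_{i=1}^{r-1}(t^{2i}-1)\,x^ru_j^{(r)}. \]
Now $\sum_kB_{-k}x^k=xV'(x)V(x)^{-1}$, which by \eqref{eq:H} equals
\[ \sum_j\cdots H_{j+2}(x)H_{j+1}(x)\,P_j(x)\,E_{j+1}(-x)E_{j+2}(-x)\cdots . \]
Expanding this gives the border strips with their weights.

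\emph{Transposes.} Let $\sigma$ reverse words and replace $\psi^b_d$ by
$\psi^{l+1-b}_{-d}$. It permutes the ordered monomials and preserves the
relations (R1)--(R3). Our straightening of $\tilde V(x)w$ used only those
relations, so its mirror image is valid too. Since $\tilde U(x)$ is the
automorphism $\psi^b_d\mapsto\psi^b_d+x\psi^b_{d-n}$, we get
$\tilde U(x)=\sigma\tilde V(x)\sigma$ on $\A$, where $\sigma$ acts on the basis.

If $w'/w$ is a broken ribbon at position $j$, then $\sigma w/\sigma w'$ is a
broken ribbon at position $-j-n$. Its box of content $-d-1$ lies in component
$l+1-b_d$. The weights \eqref{eq:ribbon} agree, because $\spin$ and $m$ count
beads at places where $w$ and $w'$ coincide. So $\sigma u_j\sigma=u_{-j-n}^T$,
and \eqref{eq:E} gives $\tilde U(x)=\tilde V(x)^T$. Taking logarithms,
$B_k=B_{-k}^T$ on $\A$.

By Proposition~\ref{prop:hei}, each matrix entry of $B_{\pm k}$ on $\F_\s$ is
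the corresponding entry on $\A$ for $M\ll0$. Hence $B_k=B_{-k}^T$ on $\F_\s$,
and the other two statements follow.
\end{proof}

\begin{example}\label{ex:V2}
Let $n=l=2$ and $\s=(0,0)$. The non-zero coefficients of $V_2\ket\emptyset$ are
\[
\begin{array}{c|c||c|c||c|c}
\la&\K_{\la/\emptyset}&\la&\K_{\la/\emptyset}&\la&\K_{\la/\emptyset}\\ \hline
(4,\emptyset)&t&(\emptyset,4)&1&(2,2)&t^2\\
(31,\emptyset)&-1&(\emptyset,31)&q&(11,11)&1\\
(22,\emptyset)&1&(\emptyset,22)&q^2&(21,1)&-(q+t)\\
(2,11)&-1&(11,2)&-1&&
\end{array}
\]
The shapes $(2,2)$ and $(11,11)$ are blocks of size $2$. The shape $(21,1)$ is
a vertical domino followed by a domino broken into two boxes. The squares of
the coefficients sum to $h_2(1,q^2,t^2,q^2t^2)$, and the coefficients sum to
$h_2(1,q,t,qt)$, in agreement with Theorems~\ref{thm:cauchy} and~\ref{thm:lit}.
\end{example}

\part{Ribbon Functions of Level $l$}\label{part:sym}

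\section{Definitions and Initial Properties}

\begin{definition}
The \emph{ribbon function} of shape $\la/\mu$ and multicharge $\s$ is
\[ \G_{\la/\mu}(X;q)=\sum_T\wt(T)\,x^T, \]
summed over the tableaux of shape $\la/\mu$.
\end{definition}

Put $\Gamma_\pm(X)=\exp\sum_{k\ge1}B_{\pm k}\,p_k(X)/k$, so that
$\Gamma_-(X)=\prod_iV(x_i)$. By Theorem~\ref{thm:main},
\begin{equation}\label{eq:G}
\G_{\la/\mu}=\bra\la\Gamma_-(X)\ket\mu=\bra\mu\Gamma_+(X)\ket\la .
\end{equation}
In particular $\G_{\la/\mu}$ is symmetric. In the same way $\omega\G_{\la/\mu}$
is the generating function for sequences of vertical strips.

Call $\delta$ a \emph{core} if no broken ribbon can be removed from it. The
empty multipartition is a core, and for $l=1$ the cores are the $n$-cores. A
core is killed by every $u_j^T$, and hence by $B_k$ for all $k>0$. In the next
two sections $\delta$ is a fixed core and $\G_\la$ means $\G_{\la/\delta}$.

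\begin{example}\label{ex:G}
For $n=l=2$ and $\s=(0,0)$ we have
\[ \G_{(21,1)/\emptyset}=-(q+t)h_2,\qquad \G_{(1,21)/\emptyset}=(q+t)e_2. \]
No component of either shape can be tiled by dominoes. The coefficient
$q+t=q-q^{-1}$ shows that Schur positivity does not persist beyond level one.
\end{example}

\section{The Murnaghan--Nakayama Rule}

\begin{thm}\label{thm:mn}
For $k\ge1$,
\[ \gamma_kp_k\,\G_\mu=\sum_{|\la/\mu|=nk}\X_{\la/\mu}\G_\la,\qquad
k\frac{\partial}{\partial p_k}\G_\la=\sum_{|\la/\mu|=nk}\X_{\la/\mu}\G_\mu . \]
The coefficient $\X_{\la/\mu}$ vanishes unless the contents of $\la/\mu$ form
an interval.
\end{thm}
\begin{proof}
Proposition~\ref{prop:hei} and the definition of $\Gamma_+$ give
\[ \Gamma_+B_{-k}=(B_{-k}+\gamma_kp_k)\Gamma_+,\qquad
\Gamma_+B_k=k\frac{\partial}{\partial p_k}\Gamma_+ . \]
Take matrix entries against $\bra\delta$, which satisfies
$\bra\delta B_{-k}=0$. The two identities follow from \eqref{eq:G} and
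Theorem~\ref{thm:main}.

Suppose that $\la/\mu$ has contents on both sides of $d$ but no box of content
$d$. Only positions $j\le d-n$ and $j>d$ can contribute, so we may delete the
other factors from \eqref{eq:H}. What remains is a product of two series which
commute, since they involve disjoint sets of sites. Its logarithmic derivative
is the sum of theirs, and neither summand adds boxes on both sides of $d$.
\end{proof}

\section{The map $\Phi$ and the Pieri Formulae}

Let $\HH$ act on $\Lambda(q)$ by $B_{-k}\mapsto\gamma_kp_k$ and
$B_k\mapsto k\,\partial/\partial p_k$ for $k\ge1$. Theorems~\ref{thm:main}
and~\ref{thm:mn} together say the following.

\begin{cor}\label{cor:map}
The $\C(q)$-linear map $\Phi:\F_\s\to\Lambda(q)$ with $\Phi\ket\la=\G_\la$ is a
map of $\HH$-modules.
\end{cor}

\begin{thm}\label{thm:pieri}
For $k\ge1$, with all sums restricted by $|\la/\mu|=nk$,
\begin{align*}
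h_k[\gamma_1X]\,\G_\mu&=\sum_\la\K_{\la/\mu}\G_\la,&
h_k^\perp\G_\la&=\sum_\mu\K_{\la/\mu}\G_\mu,\\
e_k[\gamma_1X]\,\G_\mu&=\sum_\la\LL_{\la/\mu}\G_\la,&
e_k^\perp\G_\la&=\sum_\mu\LL_{\la/\mu}\G_\mu .
\end{align*}
\end{thm}
\begin{proof}
The elements $V_k$, $U_k$, $\tilde V_k$ and $\tilde U_k$ act on $\Lambda(q)$ as
the four operators on the left. Apply $\Phi$ to Theorem~\ref{thm:main}.
\end{proof}

\section{The Ribbon Involution}

Define $\la'=((\la^l)',\dots,(\la^1)')$, taken with multicharge
$\s'=(-s_l,\dots,-s_1)$. Put $\kappa=q^{n-1}t^{l-1}$ and let $\omega_{n,l}$ be
the $\C$-algebra involution of $\Lambda(q)$ with $q\mapsto q^{-1}$ and
$s_\nu\mapsto\kappa^{|\nu|}s_{\nu'}$. Conjugation is studied on the Fock space
in \cite[Section 5]{U}; here its effect can be read off from the weights.

\begin{thm}\label{thm:inv}
We have $\omega_{n,l}(\G_{\la/\mu})=\G_{\la'/\mu'}$.
\end{thm}
\begin{proof}
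Conjugation sends the place $(d,b)$ to $(1-d,l+1-b)$ and exchanges beads with
vacancies. It takes a broken ribbon at position $j$ to one at position $1-n-j$,
with the same number $\pi$ of pieces. There are $n-\pi$ places with
$b_d=b=b_{d-1}$, and $l-\pi$ places with $b_d<b<b_{d-1}$. By \eqref{eq:ribbon}
the conjugate ribbon has weight
\[ q^{n-\pi-\spin}\,t^{l-\pi-m}(q+t)^{\pi-1}=\kappa\,\overline{\wt}, \]
where we used $\overline{q+t}=(q+t)/qt$. So conjugation identifies
$\kappa\,\overline{u_j}$ with $u_{1-n-j}$. Since
$\overline{\{r\}!}=t^{-r(r-1)}\{r\}!$, it identifies
$\sum_r(\kappa x)^r\overline{u_j^{(r)}}$ with $H_{1-n-j}(x)$. The order of the
positions is reversed, so \eqref{eq:E} and \eqref{eq:H} give
$\K_{\la'/\mu'}=\kappa^k\,\overline{\LL_{\la/\mu}}$ for strips of size $k$.
Hence $\G_{\la'/\mu'}=\kappa^k\,\overline{\omega\G_{\la/\mu}}$ whenever
$|\la/\mu|=nk$.
\end{proof}

\section{The Cauchy Identities}

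Let $\Omega=\prod_{a,b}\prod_{i,j}(1-q^{2a}t^{2b}x_iy_j)^{-1}$.

\begin{thm}\label{thm:cauchy}
For all multipartitions $\mu$ and $\nu$,
\begin{equation}\label{eq:skew}
\sum_\la\G_{\la/\mu}(X)\G_{\la/\nu}(Y)
=\Omega\sum_\rho\G_{\nu/\rho}(X)\G_{\mu/\rho}(Y).
\end{equation}
If $\delta$ and $\epsilon$ are cores, then
\begin{gather*}
\sum_\la\G_{\la/\delta}(X)\G_{\la/\epsilon}(Y)=[\delta=\epsilon]\,\Omega,\\
\sum_\la\kappa^{|\la/\delta|/n}\G_{\la'/\delta'}(X;q^{-1})\G_{\la/\delta}(Y;q)
=\prod_{a,b}\prod_{i,j}(1+q^{2a}t^{2b}x_iy_j).
\end{gather*}
\end{thm}
\begin{proof}
Since $\log\Omega=\sum_k\gamma_kp_k(X)p_k(Y)/k$, Proposition~\ref{prop:hei} gives
\begin{equation}\label{eq:comm}
\Gamma_+(Y)\Gamma_-(X)=\Omega\,\Gamma_-(X)\Gamma_+(Y).
\end{equation}
The entry between $\bra\nu$ and $\ket\mu$ is \eqref{eq:skew}. If $\mu$ and $\nu$
are cores, only $\rho=\mu=\nu$ can contribute. For the last identity apply
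$\omega$ in the variables $X$ and use Theorem~\ref{thm:inv}.
\end{proof}

\section{The Littlewood Identity}

\begin{thm}\label{thm:lit}
For every multicharge $\s$,
\[ \sum_\la\G_{\la/\emptyset}(X;q)=\prod_{a=0}^{n-1}\prod_{b=0}^{l-1}
\Bigl(\prod_i\frac1{1-q^at^bx_i}\prod_{i<j}\frac1{1-q^{2a}t^{2b}x_ix_j}\Bigr). \]
For $l=1$ the same holds with $\emptyset$ replaced by any core.
\end{thm}

For $l\ge2$ the proof uses Uglov's action of $U_q'(\widehat{\mathfrak{sl}}_l)$
on $\bigoplus_\s\F_\s$, which commutes with $\HH$
\cite[(35)--(36), Section 4.3]{U}. In terms of beads it reads as follows. Put
$\beta^{l+1}=\beta^1-n$ and $s_{l+1}=s_1-n$. Fix $1\le b\le l$, and for a
standard basis vector let
\[ \varepsilon_d=[d\in\beta^b]-[d\in\beta^{b+1}],\qquad
N^>_d=\sum_{i>d}\varepsilon_i,\qquad N^<_d=\sum_{i<d}\varepsilon_i . \]
The operator $f_b$ is the sum, over $d$ with $\varepsilon_d=1$, of $q^{N^>_d}$
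times the move of $d$ from $\beta^b$ to $\beta^{b+1}$. The operator $e_b$ is the
sum, over $d$ with $\varepsilon_d=-1$, of $q^{-N^<_d}$ times the opposite move.
They generate an action of $U_q(\mathfrak{sl}_2)$ in which $\F_\s$ has weight
$\sum_d\varepsilon_d=s_b-s_{b+1}$.

Let $\xi$ be the linear functional equal to $1$ on every standard basis vector
of every $\F_\s$.

\begin{lem}\label{lem:weyl}
Let $l\ge2$ and $h\in\HH$. Then $\xi(h\ket{\emptyset,\s})$ is unchanged when
$s_b$ and $s_{b+1}$ are exchanged, for any $1\le b\le l$.
\end{lem}
\begin{proof}
Let $v$ be a standard basis vector of weight $N$ for this copy of
$U_q(\mathfrak{sl}_2)$. The quotient
$(q^{N^>_d+\varepsilon_d}-q^{N^>_d})/(q-1)$ equals $q^{N^>_d}$ if
$\varepsilon_d=1$. It equals $-q^{N^>_d-1}=-q^{N-N^<_d}$ if $\varepsilon_d=-1$.
Its sum over $d$ telescopes, giving
\begin{equation}\label{eq:xi}
\xi(f_bv)=q^N\xi(e_bv)+\frac{q^N-1}{q-1}\,\xi(v).
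\end{equation}
By linearity this holds for all $v$ of weight $N$.

By symmetry we may assume that $N=s_b-s_{b+1}\ge0$. Then
$v_0=\ket{\emptyset,\s}$ is killed by $e_b$, so $e_bf_b^iv_0$ is a scalar
multiple of $f_b^{i-1}v_0$. As $h$ commutes with $e_b$ and $f_b$, equation
\eqref{eq:xi} gives a three term recurrence for the numbers $\xi(hf_b^iv_0)$.
Its coefficients do not depend on $h$. Therefore
$\xi(hf_b^Nv_0)=c\,\xi(hv_0)$ with $c$ independent of $h$.

On the other hand $f_b^Nv_0=c'v_1$, where $v_1$ is the empty multipartition
with the exchanged multicharge. Here $c'$ is a non-empty sum of powers of $q$,
so $c'\neq0$. Taking $h=1$ shows that $c=c'$. Thus $\xi(hv_1)=\xi(hv_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lit}]
The left hand side is $\xi(\Gamma_-(X)\ket{\emptyset,\s})$.

First let $l=1$. Take $\mu=\nu$ in \eqref{eq:skew}, with one variable in each
alphabet, and write $x$ for the product of the two variables:
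\[ \sum_\la x^{|\la/\mu|/n}\K_{\la/\mu}^2
=\prod_a\frac1{1-q^{2a}x}\sum_\rho x^{|\mu/\rho|/n}\K_{\mu/\rho}^2 . \]
At level one a shape carries at most one horizontal strip, so each $\K$ is zero
or a power of $q$. We may therefore replace $q^2$ by $q$, which gives
\[ \xi V(x)=\prod_a(1-q^ax)^{-1}\,\xi U(x) \]
(compare \cite{vL}). In $\xi V(x_N)\cdots V(x_1)\ket\delta$ use this to replace
$V(x_N)$ by $U(x_N)$. Move $U(x_N)$ to the right by \eqref{eq:comm}, where it
fixes the core $\ket\delta$. The factor produced is
\[ \prod_a(1-q^ax_N)^{-1}\prod_{i<N}(1-q^{2a}x_ix_N)^{-1}, \]
and induction on $N$ proves the case $l=1$.

Now let $l\ge2$ and fix a degree $k$. The exchanges in Lemma~\ref{lem:weyl}
generate a group containing the translations of $\s$ by $n(z_1,\dots,z_l)$ for
all integers $z_b$ with sum $0$. So we may assume that $s_b-s_{b+1}>2nk$ for
$1\le b<l$.

In a multipartition of size $nk$, boxes of different components then never have
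equal or consecutive contents. Hence every block is an unbroken ribbon in a
single component $b$. On the sites it involves, the components $c<b$ are full
and the components $c>b$ are empty. So $m=b-1$ in \eqref{eq:ribbon}, and
\[ \G_{\la/\emptyset}(X;q)=\prod_{b=1}^l\G_{\la^b/\emptyset}(t^{b-1}X;q)
\qquad(|\la|=nk), \]
with level one functions on the right. Summing over $\la$ and using the case
$l=1$ proves the identity in degree $k$.
\end{proof}

\section{Open questions}

\textbf{Cancellation.} For $l\ge2$ a shape can carry several horizontal strips,
and we do not claim that the sum $\K_{\la/\mu}$ is free of cancellation. Is
there a shorter formula for it, or for $\X_{\la/\mu}$?

\textbf{Insertion.} Our proof of the Cauchy identity uses Uglov's commutator. A
version of van Leeuwen's correspondence for broken ribbons would have to
account for the factors $q+t^{2g+1}$.

\part{Combinatorics}\label{part:comb}

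\section{Straightening two sites}\label{sec:cross}

We prove Lemma~\ref{lem:cross}. It is close to Brenti's product formula for
parabolic $R$-polynomials \cite{Bre}, and the recursion below has the form of
the $q$-oscillator $L$-operator of Bazhanov and Sergeev \cite{BS}. The argument
uses only (R1) and (R2).

\begin{proof}[Proof of Lemma~\ref{lem:cross}]
Write $\alpha_b=\psi^b_d$, $\theta_b=\psi^b_e$ and $Z_g(S)=Z_g(S;d,e)$, with
$Z_{-1}=0$. Thus $Z_0(S)=\alpha^S$. Let $c$ exceed every element of $S$. We
claim that for $g\ge0$,
\begin{align}
Z_g(S\cup\{c\})&=\theta_c\,Z_{g-1}(S)+t^g\alpha_c\,Z_g(S),\label{eq:a}\\
Z_g(S)\,\theta_c&=t^g\theta_c\,Z_g(S)+(q+t^{2g+1})\,\alpha_c\,Z_{g+1}(S),
\label{eq:b}\\
Z_g(S\cup\{c\})\,\theta_c&=q\,\theta_c\alpha_c\,Z_g(S).\label{eq:c}
\end{align}

For \eqref{eq:a}, split the sum defining $Z_g$ according as the chosen subset
contains $c$ or not, and use that $\alpha_c$ commutes with $\theta_b$ for $b<c$.

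For \eqref{eq:b} with $g=0$, move $\theta_c$ to the left through $\alpha^S$. At
$\alpha_b$ the third relation of (R2) produces an extra term, in which
$\alpha_b\theta_c$ is replaced by $(q+t)\theta_b\alpha_c$. In this term
$\theta_b$ commutes with the $\alpha_{b'}$ to its left, and moving $\alpha_c$ to
the front gives the factor $t^{|S^{>b}|}$. The extra terms therefore sum to
$(q+t)\alpha_cZ_1(S)$.

For general $g$, apply this to each term $\theta^P\alpha^{S\setminus P}\theta_c$.
We have $\theta^P\theta_c=t^g\theta_c\theta^P$ and
$\theta^P\alpha_c=\alpha_c\theta^P$. By Lemma~\ref{lem:divided} the extra terms
sum to $(q+t)\{g+1\}\alpha_cZ_{g+1}(S)$, and $(q+t)\{g+1\}=q+t^{2g+1}$.

For \eqref{eq:c}, combine \eqref{eq:a} and \eqref{eq:b} with
$\theta_c^2=\alpha_c^2=0$ and $\alpha_c\theta_c=q\theta_c\alpha_c$. The
coefficient of $\theta_c\alpha_cZ_g(S)$ is $(q+t^{2g-1})+qt^{2g}=q$. This is
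also correct for $g=0$, since $q+t^{-1}=0$.

Now start from $\alpha^S\theta^C=Z_0(S)\theta^C$ and treat $c=l,l-1,\dots,1$ in
turn. Use \eqref{eq:a}, \eqref{eq:b} or \eqref{eq:c} according as $c$ lies in
$S$ only, in $C$ only, or in both; do nothing if it lies in neither. Each step
moves the letters with index $c$ to the left. Let $C'$ and $S'$ record the
letters $\theta$ and $\alpha$ so produced. When $c$ is reached, the subscript of
$Z$ is $|C^{>c}|-|C'^{>c}|=g(c)$, and the coefficient of the step is $R_c$.

Terms with a negative subscript vanish, and at the end $Z_g(\emptyset)=[g=0]$
forces $|C'|=|C|$. The word produced equals $\theta^{C'}\alpha^{S'}$, again
because $\alpha_c$ commutes with $\theta_b$ for $b<c$.
\end{proof}

\section{Murnaghan--Nakayama coefficients at level one}

Let $l=1$. Then $\X_{\la/\mu}$ is the matrix entry of $B_{-k}$, which
\cite{Lam1} expresses as an alternating sum over border ribbon strips. We
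evaluate it. Similar factorisations of super-specialised ribbon functions occur
in \cite{HHL,ABW}.

\begin{thm}\label{thm:product}
Let $l=1$ and suppose that $\la/\mu$ carries a border strip. All its border
strips use the same set $J$ of positions, each position once. Let $s_0$ be the
least total spin of these strips, and put
\[ e_j=\#\{i\in J:j-n<i<j\},\qquad
f=\#\{j\in J\cap\beta^1(\mu):j-n\in J\}. \]
Then
\[ \X_{\la/\mu}=(-1)^f\,q^{s_0}
\prod_{\substack{j\in J,\ j\ne\min J\\ j-n\notin J}}(q^{2e_j}-1). \]
\end{thm}
\begin{proof}
Here $u_j$ moves a bead from $j$ to $j+n$, with a factor $q$ for each bead in
between. Hence $u_ju_i=q^2u_iu_j$ for $0<j-i<n$, and $u_ju_i=u_iu_j$ for $j-i>n$.

The contents of $\la/\mu$ determine the multiset of positions. Between two uses
of $j$ in a border strip only lower positions occur, and these cannot vacate
the site $j+n$. So no position is repeated.

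A border strip is thus given by applying each $u_j$, $j\ne\min J$, either before
all lower positions, with sign $-1$, or after them all, with sign $+1$. If
$j-n\in J$, the site $j$ is touched only by $u_j$ and $u_{j-n}$. Then $u_j$ must
come first exactly when $j\in\beta^1(\mu)$, and these forced choices contribute
$(-1)^f$.

If $j-n\notin J$, changing $u_j$ from before to after multiplies the product of
operators by $q^{2e_j}$. These choices are therefore free and independent.
Choosing ``before'' for all of them gives the least spin, and summing over the
choices gives the product.
\end{proof}

\begin{example}
Take $n=2$, $s_1=0$ and $\la/\mu=(5,5,2)/(2)$, an example from \cite{Lam1}. Then
$J=\{-2,-1,1,2,3\}$, $f=0$ and $s_0=1$. The free positions are $-1$ and $2$, with
$e_{-1}=e_2=1$. So $\X_{\la/\mu}=q(q^2-1)^2$, which agrees with the sum
$q^5-2q^3+q$ found there.
\end{example}

\end{document}
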